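\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{changepage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\synopsis}[1]{\begin{adjustwidth}{0.9in}{0.9in}\emph{#1}\end{adjustwidth}\medskip}

\title[A short proof of the dynamical Kneser theorem]{A short proof of the dynamical Kneser theorem for ergodic actions of amenable groups}
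\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund and Fish which extends Kneser's density theorem to ergodic actions of countable amenable groups, and of their description of the case of equality.

Both results come from one minimization argument for pairs of functions on a compact group, and no product set theorem is quoted. The argument also allows their spread-out hypothesis to be weakened to the requirement that the set maps onto every finite quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A product of two sets tends to be at least as large as the two sets together, and when it is not, a subgroup is usually responsible. For lower densities of sets of integers this is a theorem of Kneser \cite{Kn53}. For Haar measure on compact groups it is due to Kneser \cite{Kn56} in the abelian case and to Kemperman \cite{Ke} in general. Versions for upper Banach density were found by Jin \cite{Ji} for the integers and by Griesmer \cite{Gr} for countable abelian groups.

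Bj\"orklund and Fish \cite{BF} established the same principle when one set lies in an amenable group and the other lies in a probability space on which the group acts. They also described the sets for which the bound is attained. The purpose of this paper is to give a short proof of these two results, from which the density theorems of \cite{BF} are deduced there.

\begin{definition}[Large/Aperiodic/Spread-out]
Let $G$ be a countable amenable group, and let $d^*$ be its upper Banach density, recalled in Subsection \ref{subsec:means}. A set $A\subset G$ is called
\begin{itemize}
\item \emph{large} if $d^*(A)>0$.
\item \emph{aperiodic} if $G_oA=G$ for all finite-index subgroups $G_o<G$.
\item \emph{spread-out} if it is large and every $A_o\subset A$ with $d^*(A_o)=d^*(A)$ is aperiodic.
\end{itemize}
\end{definition}

\subsection{Main dynamical results}\label{subsec:main}

The following objects are fixed throughout the paper:
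\begin{itemize}
\item a countable amenable group $G$ and a large set $A\subset G$.
\item an ergodic measure-preserving action of $G$ on a standard Borel probability space $(Y,\nu)$.
\item a Borel set $B\subset Y$ with $\nu(B)>0$, and the \emph{action set} $AB=\bigcup_{a\in A}aB$.
\end{itemize}
The first result is a lower bound for the measure of the action set.

\begin{theorem}[{\cite[Theorem 1.6]{BF}}]\label{erg1}
The inequality $\nu(AB)\geq\min\big(1,d^*(A)+\nu(B)\big)$ holds in each of the following two cases.
\begin{enumerate}
\item $A$ is spread-out.
\item Every finite quotient of $G$ is abelian, and every finite-index subgroup $G_o<G$ with $G_oA\neq G$ satisfies
\[
d^*(G_oA)\geq d^*(A)+\frac{1}{[G:G_o]}.
\]
\end{enumerate}
\end{theorem}

The extremal examples come from the circle $\bT=\bR/\bZ$, whose Haar probability measure we denote by $m_{\bT}$.

\begin{definition}[Sturmian set]
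Let $M$ be one of the groups $\bT$ and $\bT\rtimes\{-1,1\}$, and let $\tau:G\to M$ be a homomorphism with dense image. Given a closed symmetric interval $I_o\subset\bT$ and $t_o\in M$, we call the set
\[
\tau^{-1}(I_ot_o)\quad\textrm{if $M=\bT$},\qquad
\tau^{-1}\big((I_o\rtimes\{-1,1\})t_o\big)\quad\textrm{if $M=\bT\rtimes\{-1,1\}$},
\]
a \emph{Sturmian} subset of $G$.
\end{definition}

Below, a \emph{$G$-factor map} is an equivariant measure-preserving Borel map defined on an invariant conull set. An action is \emph{totally ergodic} if all finite-index subgroups act ergodically.

\begin{theorem}[{\cite[Theorem 1.9]{BF}}]\label{erg2}
Assume that $\nu(AB)=d^*(A)+\nu(B)<1$ and that
\begin{enumerate}
\item $A$ is spread-out,
\item no Borel set of positive measure which is invariant under a finite-index subgroup of $G$ lies in $AB$ modulo null sets.
\end{enumerate}
Then $A$ lies in a Sturmian set $S$ with $d^*(S)=d^*(A)$.

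For a totally ergodic action of an abelian group, \textup{(ii)} need not be assumed. In that case there are a homomorphism $\tau:G\to\bT$ with dense image, closed intervals $I_o,J_o\subset\bT$ of measures $d^*(A)$ and $\nu(B)$, and a $G$-factor map $\sigma:(Y,\nu)\to(\bT,m_{\bT})$ for the translation action given by $\tau$, such that
\[
A\subset\tau^{-1}(I_o)\qand B=\sigma^{-1}(J_o)\ \textrm{ modulo null sets}.
\]
\end{theorem}

\begin{remark}
We prove slightly more in Theorems \ref{main1} and \ref{main2}. In both results, ``spread-out'' can be replaced by ``aperiodic''. Case (ii) of Theorem \ref{erg1} extends to all amenable groups if $AG_o$ is considered along with $G_oA$. Finally, the description of $B$, which \cite{BF} writes out for abelian groups, is obtained in general.
\end{remark}

\subsection{A few words about the proofs}

The argument in \cite{BF} models $A$ by a second $G$-space, joins this space with $Y$, and passes to a pair of Borel sets in a compact group. It then appeals to the inverse theorems of Kemperman \cite{Ke}, Kneser \cite{Kn56} and Bj\"orklund \cite{Bj}. To apply the last of these, one must know that a compact group with a dense amenable subgroup has an abelian identity component. The outcome concerns only a large subset of $A$, and an ``overshoot inequality'' is needed to reach $A$ itself. We know of no other proof in this generality.

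The proof given here uses no joinings, no inverse theorems and no information about the identity component. Its outside ingredients are Mackey's description of actions with discrete spectrum, the Peter--Weyl theorem, and the fact that orbits of compact linear groups are manifolds. It has three steps.
\begin{itemize}
\item In Section \ref{sec:pairs} we project the indicator functions of $B$ and $Y\setminus AB$ to functions $f$ and $h$ on a compact group. They satisfy one constraint for \emph{every} element of $A$, and one integrated constraint over a set $I$ of measure at least $d^*(A)$.
\item In Section \ref{sec:uncross} we maximize $\int f+\int h$ under these constraints, and then try to minimize $\int f$. Either $f$ becomes a multiple of the indicator function of a coset, which leads to Theorem \ref{erg1}, or $\int f$ can be made arbitrarily small.
\item In Section \ref{sec:circle} we show by a dimension count that, in the setting of Theorem \ref{erg2}, the second alternative forces the right translates of $I$ to form a circle.
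\end{itemize}

Several of the ideas are borrowed. The passage to the Kronecker--Mackey factor is that of \cite{BF}, and conditional expectations are used to model sumsets in \cite{Gr} and \cite{AR}. The minimization is a version for functions of Hamidoune's method of atoms. For finite groups, Theorem \ref{ineq} corresponds to a theorem of Mann and its non-abelian forms; see \cite{Ze} and \cite{Ha}. Taking unions and intersections with translates is also the basis of \cite{Ke}. Tao \cite{Ta} used submodularity to shrink one set of an extremal pair, and then exploited linear growth, in connected abelian groups. Jing and Tran \cite{JT} treated connected non-abelian groups by studying the $L^1$-distance between translates of a set. The averaging over cosets in Lemma \ref{equi} is adapted from \cite{Bj}. What we add is Definition \ref{def:adm}, which lets one minimization serve both theorems while keeping track of all of $A$, and the direct route to the circle in Proposition \ref{circle}, which does not require the group to be connected.

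\section{Preliminaries}

Throughout, $K$ is a compact metrizable group with Haar probability measure $m$. Functions on $K$ which agree almost everywhere are identified. We write $m(f)=\int f\,dm$, and for $f\geq0$ we let $\supp f$ be the support of the measure $f\,dm$. The formula
\[
(R_yf)(x)=f(xy)
\]
defines a strongly continuous isometric representation of $K$ on $L^1(K)$ and on $L^2(K)$.

A subset of $K$ is \emph{aperiodic} if it meets every coset of every open normal subgroup. It then meets all left and right cosets of all open subgroups, since each of these contains an open normal one. A function $f\geq0$ is \emph{aperiodic} if $\supp f$ is.

\subsection{Densities and means}\label{subsec:means}

The upper Banach density $d^*(P)$ of $P\subset G$ is the supremum of $\limsup_n|P\cap F_n|/|F_n|$ over all left F\o lner sequences $(F_n)$. Every weak* cluster point of the averages over the sets $F_n$ is a left-invariant mean on $\ell^\infty(G)$. Hence any upper or lower bound for $\lambda(P)$ which holds for all left-invariant means $\lambda$ also holds for $d^*(P)$.

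We call $(K,\tau)$ a \emph{compactification} of $G$ if $\tau:G\to K$ is a homomorphism with dense image. In that case, uniqueness of Haar measure gives
\begin{equation}\label{haar}
\lambda(\psi\circ\tau)=m(\psi)\quad\textrm{for all $\psi\in C(K)$ and all left-invariant means $\lambda$}.
\end{equation}
Consequently $d^*(\tau^{-1}(Q))=m(Q)$ whenever $Q\subset K$ has null boundary.

\subsection{The Kronecker--Mackey factor}\label{subsec:KM}

Let $G$ act on $L^2(Y,\nu)$ by $(gu)(y)=u(g^{-1}y)$, and let $\cH_c$ be the closed span of the finite-dimensional invariant subspaces. This is the $L^2$-space of the largest factor with discrete spectrum. Mackey's theorem \cite[Theorem 1]{Ma}, applied to this factor, provides a compactification $(K,\tau)$ of $G$, a closed subgroup $L<K$ and a $G$-factor map $\pi:Y\to K/L$ such that
\[
\cH_c=\big\{\psi\circ\pi\,:\,\psi\in L^2(K/L)\big\}.
\]
Here $G$ acts on $K/L$ through $\tau$, and $K/L$ carries its $K$-invariant probability measure. We view functions on $K/L$ as right $L$-invariant functions on $K$. The next lemma is standard.

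\begin{lemma}\label{wm}
If $u\perp\cH_c$, then $\lambda\big(g\mapsto|\langle gu,v\rangle|\big)=0$ for all $v\in L^2(Y,\nu)$ and all left-invariant means $\lambda$.
\end{lemma}

\begin{proof}
Define a positive operator $T$ by $\langle Tv,v'\rangle=\lambda\big(g\mapsto\langle v,gu\rangle\langle gu,v'\rangle\big)$. It commutes with $G$ and vanishes on $\cH_c$. By Bessel's inequality its trace is at most $\|u\|^2$, so it is compact. An eigenspace for a non-zero eigenvalue would be finite-dimensional, invariant and orthogonal to $\cH_c$, which is impossible. Thus $T=0$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Circle actions}\label{subsec:circle}

Let $|t|$ be the distance from $t\in\bT$ to $0$. We identify $\bT\rtimes\{-1,1\}$ with the group of isometries $t\mapsto s\pm t$ of $\bT$, and $\bT$ with the subgroup of rotations. A \emph{circle action} of $K$ is a continuous homomorphism from $K$ onto one of these two groups. We write the action as $k\cdot t$. For $p\in\bT$, the maps $k\mapsto k\cdot p$ and $k\mapsto k^{-1}\cdot p$ both send $m$ to $m_{\bT}$.

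Given a circle action, points $p,q\in\bT$ and $0<\alpha<1$, put
\[
\Omega(p,q,\alpha)=\big\{k\in K\,:\,|k\cdot p-q|\leq\alpha/2\big\}.
\]
This set has measure $\alpha$ and null boundary, and its inverse is $\Omega(q,p,\alpha)$. If $(K,\tau)$ is a compactification of $G$, then $\tau^{-1}(\Omega(p,q,\alpha))$ is a Sturmian set of upper Banach density $\alpha$. To see that it is Sturmian, move the origin of $\bT$ to $q$, take $I_o=[-\alpha/2,\alpha/2]$, and let $t_o$ be the rotation by $-p$.

\section{Action sets versus pairs of functions}\label{sec:pairs}

\synopsis{We encode an action set by two functions on a compact group, subject to constraints which survive translations and weak limits.}

\begin{definition}[Admissible/Optimal]\label{def:adm}
Let $\Lambda\subset K$ be non-empty and let $I\subset K$ be a Borel set. A pair $(f,h)$ of non-zero Borel functions $K\to[0,1]$ is \emph{admissible} for $(\Lambda,I)$ if
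\begin{gather}
\textrm{for every $a\in\Lambda$,}\quad f(x)+h(ax)\leq1\quad\textrm{for almost every $x$},\label{A1}\\
\int_I\int_Kf(x)\,h(ax)\,dm(x)\,dm(a)=0.\label{A2}
\end{gather}
Its \emph{weight} is $m(f)+m(h)$. It is \emph{optimal} if no admissible pair has larger weight.
\end{definition}

\subsection{A correspondence principle}

Let $K,\tau,L$ and $\pi$ be as in Subsection \ref{subsec:KM}. Assume that $C=Y\setminus AB$ has positive measure. Define right $L$-invariant functions $f,h:K\to[0,1]$ by requiring that $f\circ\pi$ and $h\circ\pi$ be the conditional expectations of $\chi_B$ and $\chi_C$ with respect to $\pi$. Set
\[
\varphi(k)=\int_Kf(x)\,h(kx)\,dm(x),\qquad I=\{k\in K\,:\,\varphi(k)=0\},\qquad\Lambda=\tau(A).
\]

\begin{proposition}\label{corr}
The pair $(f,h)$ is admissible for $(\Lambda,I)$. Its weight is $1+\nu(B)-\nu(AB)$, and $m(I)\geq d^*(A)$.
\end{proposition}

\begin{proof}
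We have $m(f)=\nu(B)$ and $m(h)=\nu(C)$, which gives the weight. If $a\in A$, then $\chi_B(y)+\chi_C(ay)\leq1$ for all $y$. As $\pi$ is equivariant, taking conditional expectations yields \eqref{A1}. Condition \eqref{A2} holds by the choice of $I$.

The function $u=\chi_B-f\circ\pi$ is orthogonal to $\cH_c$, and
\[
\nu(gB\cap C)=\varphi(\tau(g))+\langle gu,\chi_C\rangle\quad\textrm{for all $g\in G$}.
\]
The left side vanishes for $g\in A$. Hence, for every $n\geq1$ and $g\in G$,
\[
\chi_A(g)\leq n\,|\langle gu,\chi_C\rangle|+\max\big(0,1-n\varphi(\tau(g))\big).
\]
The function $\varphi$ is continuous and non-negative. By Lemma \ref{wm} and \eqref{haar}, every left-invariant mean $\lambda$ therefore satisfies $\lambda(A)\leq\int\max(0,1-n\varphi)\,dm$. The right side tends to $m(I)$ as $n\to\infty$.
\end{proof}

\subsection{Basic properties}

From here to the end of Section \ref{sec:circle}, the group $K$ and the sets $\Lambda$ and $I$ are arbitrary, as in Definition \ref{def:adm}.

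\begin{lemma}\label{basic}
Let $(f,h)$ be admissible for $(\Lambda,I)$.
\begin{enumerate}
\item Each pair $(R_yf,R_yh)$ is admissible for $(\Lambda,I)$, and $(h,f)$ is admissible for $(\Lambda^{-1},I^{-1})$.
\item For every $x\in\supp f$, the function $h$ vanishes almost everywhere on $Ix$. Moreover, both $m(f)$ and $m(h)$ are at most $1-m(I)$.
\item For $\delta>0$, the admissible pairs whose two integrals are both at least $\delta$ form a weakly compact subset of $L^2(K)\times L^2(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is a change of variables.

(ii) The function $x\mapsto\int_{Ix}h\,dm$ is continuous and non-negative, and by \eqref{A2} its integral against $f\,dm$ is zero. It thus vanishes on the non-empty set $\supp f$. This gives $m(h)\leq1-m(I)$, and the bound for $m(f)$ follows from (i).

(iii) The set is bounded, and all of its defining conditions except \eqref{A2} are weakly closed linear inequalities. Condition \eqref{A2} reads $\langle Tf,h\rangle=0$, where $T$ is the integral operator with kernel $\chi_I(zx^{-1})$. Since $T$ is Hilbert--Schmidt, hence compact, this condition also passes to weak limits.
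\end{proof}

\section{The uncrossing trick}\label{sec:uncross}

\synopsis{We compare an optimal pair with its right translates. This either produces an open subgroup or shrinks one of the two functions indefinitely.}

The goal of this section is the following theorem.

\begin{theorem}\label{ineq}
Suppose that some admissible pair has weight $w_o>1-m(I)$. Then there is an open subgroup $H<K$ such that one of the sets $Q=\Lambda H$ and $Q=H\Lambda$ satisfies
\[
Q\neq K\qand m(Q)-m(H)\leq1-w_o.
\]
\end{theorem}

\subsection{A dichotomy for optimal pairs}

We write $\wedge$ and $\vee$ for the pointwise minimum and maximum.

\begin{proposition}\label{dichotomy}
Let $(f_o,h_o)$ be an optimal pair with $m(f_o)\leq m(h_o)$, and let $\cO$ be the set of optimal pairs $(f,h)$ with $h\geq h_o$. Then either
\begin{enumerate}
\item $\cO$ contains pairs $(f,h)$ with $m(f)$ arbitrarily small, or
\item $\cO$ contains a pair $(c\chi_{Hx},h)$, where $H<K$ is an open subgroup, $x\in K$ and $0<c\leq1$.
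\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be the optimal weight, and suppose that (i) fails. By Lemma \ref{basic} (iii), the set $\cO$ is weakly compact, so we can choose $(f,h)\in\cO$ with $m(f)$ minimal. Note that $m(f)\leq m(f_o)\leq m(h_o)\leq m(h)$. We claim that
\begin{equation}\label{atom}
f\wedge R_yf\neq0\implies R_yf=f.
\end{equation}
Suppose that $f\wedge R_yf\neq0$, and consider the two pairs
\[
(f\wedge R_yf,\;h\vee R_yh)\qand(f\vee R_yf,\;h\wedge R_yh).
\]
Both satisfy \eqref{A1} and \eqref{A2}, because for non-negative reals
\[
(s\wedge s')+(t\vee t')\leq(s+t)\vee(s'+t')\qand(s\wedge s')(t\vee t')\leq st+s't'.
\]
Their weights add up to $2w$. The first pair is admissible, so the second has weight at least $w$. Therefore
\[
m(h\wedge R_yh)\geq w-m(f\vee R_yf)=m(h)-m(f)+m(f\wedge R_yf)>0.
\]
Thus the second pair is admissible too, and both weights equal $w$. The first pair now belongs to $\cO$, and minimality gives $m(f\wedge R_yf)\geq m(f)=m(R_yf)$. This proves \eqref{atom}.

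The function $y\mapsto m(f\wedge R_yf)$ is continuous and positive at the identity. By \eqref{atom}, the subgroup $H'=\{y:R_yf=f\}$ is therefore open, and $f$ is constant on each of its left cosets. If $f$ is positive on both $xH'$ and $x'H'$, put $y=x^{-1}x'$. Then $f$ and $R_yf$ are both positive on a neighbourhood of $x$, so $y\in H'$ by \eqref{atom}. Hence $f$ is supported on a single coset $xH'$, and (ii) holds with $H=xH'x^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}

Put $\delta=w_o-1+m(I)>0$. By Lemma \ref{basic} (ii), in a pair of weight at least $w_o$ both integrals are at least $\delta$. Hence there is an optimal pair $(f_o,h_o)$, of weight $w\geq w_o$, and the first alternative in Proposition \ref{dichotomy} cannot occur. Passing to $(\Lambda^{-1},I^{-1})$ if necessary, which exchanges the two choices of $Q$ up to inversion, we may assume that $m(f_o)\leq m(h_o)$. After a right translation, we obtain an optimal pair of the form $(c\chi_H,h)$.

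Let $W$ be the union of the cosets $aH$ which meet $I$ in positive measure, so that $m(W)\geq m(I)$. By \eqref{A2} we have $h=0$ on $W$, and in particular $W\neq K$. By \eqref{A1} we have $h\leq1-c$ on $\Lambda H$. Thus
\[
1-m(W)<w\leq c\,m(H)+1-m(W)-c\,m(\Lambda H\setminus W).
\]
It follows that $m(\Lambda H\setminus W)<m(H)$. This set is a union of cosets of $H$, so it is empty. Hence $\Lambda H\subset W\neq K$, and the same display gives $m(\Lambda H)\leq m(W)\leq1-w+m(H)$. \qed

\subsection{Consequences of aperiodicity}

If $\Lambda$ is aperiodic, then $\Lambda H=H\Lambda=K$ for every open subgroup $H$. Theorem \ref{ineq} thus has the following consequence.

\begin{corollary}\label{bound}
If $\Lambda$ is aperiodic, then every admissible pair has weight at most $1-m(I)$.
\end{corollary}

When this bound is attained, aperiodicity passes from one function to the other.

\begin{lemma}\label{equi}
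Let $(f,h)$ be an admissible pair of weight $1-m(I)$. If $\Lambda$ and $h$ are aperiodic, then so is $f$.
\end{lemma}

\begin{proof}
Let $U$ be an open normal subgroup with Haar probability measure $m_U$, and let $Ux$ be a coset on which $f$ is non-zero. For every $k\in K$, the functions $s\mapsto f(sx)$ and $s\mapsto h(ksx)$ on $U$ are non-zero, and they form an admissible pair in the group $U$ for $(U\cap k^{-1}\Lambda,\,U\cap k^{-1}I)$. The set $U\cap k^{-1}\Lambda$ is aperiodic in $U$, so Corollary \ref{bound} gives
\[
m_U(U\cap k^{-1}I)+\int_Uf(sx)\,dm_U(s)+\int_Uh(ksx)\,dm_U(s)\leq1.
\]
Integrating over $k\in K$, we get
\[
\int_Uf(sx)\,dm_U(s)\leq1-m(I)-m(h)=m(f).
\]
So no average of $f$ over a coset of $U$ exceeds $m(f)$. All of these averages must then equal $m(f)>0$.
\end{proof}

\section{How to find the circle}\label{sec:circle}

\synopsis{We determine the aperiodic pairs which attain the bound in Corollary \ref{bound}, by studying the orbit of the set $I$ under right translations.}

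\begin{theorem}\label{equality}
Suppose that $\alpha=m(I)>0$, that $(f,h)$ is an admissible pair of weight $1-\alpha$, and that $\Lambda$ and $h$ are aperiodic. Put $\beta=m(f)$. Then there are a circle action of $K$ and points $b,p,q\in\bT$ such that
\[
\Lambda\subset\Omega(p,q,\alpha)\qand f=\chi_{\Omega(b,p,\beta)}\quad\textrm{almost everywhere}.
\]
\end{theorem}

The circle action will be supplied by the next proposition.

\begin{proposition}\label{circle}
Let $0<m(I)<1$ and put $u=\chi_I$. Suppose that there are compact aperiodic sets $P_n\subset K$ and positive numbers $r_n\to0$ such that
\begin{equation}\label{small}
m(P_n)\geq r_n\qand\|R_xu-R_yu\|_1\leq2r_n\quad\textrm{for all $x,y\in P_n$}.
\end{equation}
Then $I=\Omega(p,q,m(I))$ modulo null sets, for some circle action of $K$ and some $p,q\in\bT$.
\end{proposition}

\subsection{Proof of Theorem \ref{equality} assuming Proposition \ref{circle}}

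Note that $\alpha+\beta=1-m(h)<1$.

\subsubsection*{\textbf{The set $I$}}
We first show that $I=\Omega(p,q,\alpha)$ modulo null sets, for some circle action and some $p,q$. By Lemma \ref{equi}, the function $f$ is aperiodic. The hypotheses and this claim are thus unchanged when $(\Lambda,I,f,h)$ is replaced by $(\Lambda^{-1},I^{-1},h,f)$. While proving the claim, we may therefore assume that $m(f)\leq m(h)$.

By Corollary \ref{bound}, the pair $(f,h)$ is optimal, and we apply Proposition \ref{dichotomy} to it. In every pair $(f',h')\in\cO$ the function $h'\geq h$ is aperiodic, and hence so is $f'$ by Lemma \ref{equi}. If $f'=c\chi_{Hx}$, this forces $H=K$, and then \eqref{A2} gives $c\,\alpha\,m(h')=0$, which is false. Hence there are pairs $(f_n,h_n)\in\cO$ with $r_n=m(f_n)\to0$.

The set $P_n=(\supp f_n)^{-1}$ is compact and aperiodic, and $m(P_n)\geq r_n$. Let $x\in P_n$. By Lemma \ref{basic} (ii), the set $Ix^{-1}$ lies in $\{h_n=0\}$ modulo null sets, and
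\[
m(\{h_n=0\})\leq1-m(h_n)=\alpha+r_n.
\]
Two subsets of $\{h_n=0\}$ of measure $\alpha$ thus have a symmetric difference of measure at most $2r_n$. Since $R_x\chi_I=\chi_{Ix^{-1}}$, this is \eqref{small}, and the claim follows from Proposition \ref{circle}.

\subsubsection*{\textbf{The functions $f$ and $h$}}
We return to the original pair $(f,h)$. Let $x\in\supp f$. The open set $\{z:|zx^{-1}\cdot p-q|<\alpha/2\}$ lies in $Ix$ modulo null sets, so by Lemma \ref{basic} (ii) it does not meet $\supp h$. In other words, the non-empty compact subsets
\[
J=(\supp f)^{-1}\cdot p\qand D=(\supp h)^{-1}\cdot q
\]
of $\bT$ are at distance at least $\alpha/2$ from each other. The complement of $J\cup D$ therefore contains two disjoint open arcs of length at least $\alpha/2$, each joining $J$ to $D$. On the other hand, $m_{\bT}(J)\geq m(f)$ and $m_{\bT}(D)\geq m(h)$, while $m(f)+m(h)=1-\alpha$.

All of these inequalities must be equalities. The open set $\bT\setminus(J\cup D)$ consists of exactly two arcs of length $\alpha/2$, and by connectedness the two remaining closed arcs are $J$ and $D$. If $b$ is the midpoint of $J$, then
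\[
J=\{t:|t-b|\leq\beta/2\}\qand D=\{t:|t-b|\geq(\alpha+\beta)/2\}.
\]
We have $f(x)\leq\chi_J(x^{-1}\cdot p)$ and $h(z)\leq\chi_D(z^{-1}\cdot q)$ almost everywhere, and in each case the two sides have the same integral. Hence
\[
f=\chi_{\Omega(b,p,\beta)}\qand h=1-\chi_{\Omega(b,q,\alpha+\beta)}\quad\textrm{almost everywhere}.
\]

\subsubsection*{\textbf{The set $\Lambda$}}
Let $a\in\Lambda$. Condition \eqref{A1} now says that, for almost every $t\in\bT$,
\[
|t-p|\leq\beta/2\implies|a\cdot t-q|\leq(\alpha+\beta)/2.
\]
Thus the closed arc of length $\beta$ centred at $a\cdot p$ lies in the closed arc of length $\alpha+\beta<1$ centred at $q$. This means that $|a\cdot p-q|\leq\alpha/2$. \qed

\subsection{Proof of Proposition \ref{circle}}

The hypotheses are preserved by left translations of the sets $P_n$, so we may assume that each $P_n$ contains the identity.

By the Peter--Weyl theorem \cite[Chapter 5]{Fo}, there are finite-dimensional $R$-invariant spaces $V_1\subset V_2\subset\cdots$ of real continuous functions whose union is dense in $L^2(K;\bR)$. Let $u_j$ be the orthogonal projection of $u$ to $V_j$, and put
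\[
\Sigma_j=\{x:R_xu_j=u_j\}\qand\Sigma=\{x:R_xu=u\}.
\]
The subgroups $\Sigma_j$ decrease to $\Sigma$. Since $u$ is not constant, we may discard finitely many indices and assume that no $u_j$ is constant.

Fix $j$, and consider the orbit $X=\{R_xu_j:x\in K\}$ in the Euclidean space $V_j$. An orbit of a compact group of orthogonal transformations is a compact embedded submanifold \cite[Chapters 20 and 21]{Le}. Let $d$ be the dimension of $X$. The image of $m$ under $x\mapsto R_xu_j$ is the unique invariant probability measure on $X$, which is the normalized Riemannian volume. Hence
\begin{equation}\label{volume}
m\big(\{x:\|R_xu_j-u_j\|_2\leq r\}\big)\leq c_1r^d\quad\textrm{for all $r>0$}.
\end{equation}
Since $V_j$ has a finite orthonormal basis of bounded functions, the projection to $V_j$ is bounded from $L^1$ to $L^2$. Thus \eqref{small} gives
\begin{equation}\label{lip}
\|R_xu_j-u_j\|_2\leq c_2r_n\quad\textrm{for all $x\in P_n$}.
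\end{equation}
The constants $c_1$ and $c_2$ depend on $j$ but not on $n$.

\subsubsection*{\textbf{The orbit is connected}}
The component of $X$ through $u_j$ is open in $X$, so its stabilizer in $K$ is an open subgroup. By \eqref{lip}, this subgroup contains $P_n$ for large $n$. As $P_n$ is aperiodic, the subgroup is $K$. Hence $X$ is connected. Since $u_j$ is not constant, $X$ is not a point, and so $d\geq1$.

\subsubsection*{\textbf{The orbit is a circle}}
Let $s_1,\ldots,s_N\in\Sigma_j$ lie in distinct left cosets of $\Sigma$, so that the functions $R_{s_i}u$ are distinct. For $x\in s_iP_n$ we have $\|R_xu-R_{s_i}u\|_1\leq2r_n$, and thus the sets $s_iP_n$ are pairwise disjoint for large $n$. Because $s_i$ fixes $u_j$, the bound \eqref{lip} holds on each of them. By \eqref{volume},
\[
Nr_n\leq c_1(c_2r_n)^d\quad\textrm{for all large $n$}.
\]
Hence $d=1$ and $[\Sigma_j:\Sigma]\leq c_1c_2$.

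In particular, $\Sigma$ has finite index in $\Sigma_1$, so $\Sigma_j=\Sigma$ for some $j$. We keep this $j$ from now on. The orbit $X\cong K/\Sigma$ is a compact connected one-dimensional manifold, and normalized arc length identifies it with $\bT$, with $u_j$ corresponding to $0$. The group $K$ acts on $\bT$ continuously, transitively and by isometries. Its image in $\bT\rtimes\{-1,1\}$ is closed and infinite, so it contains all rotations, and we have a circle action. Since $u$ is right $\Sigma$-invariant, there is a Borel set $E\subset\bT$ such that
\[
u(k)=\chi_E(k\cdot0)\quad\textrm{for almost every $k$}.
\]

\subsubsection*{\textbf{The set $E$ is an arc}}
The compact set $P_n\cdot0$ has measure at least $r_n$, and by \eqref{lip} it shrinks to $\{0\}$. For large $n$, the shortest arc containing it thus has a length $t_n\geq r_n$, with $t_n\to0$. The endpoints of this arc are $x\cdot0$ and $y\cdot0$ for some $x,y\in P_n$. Integrating over the rotations, and separately over the reflections if there are any, we find that
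\[
m_{\bT}\big(E\,\triangle\,(E+t_n)\big)=\|R_xu-R_yu\|_1\leq2r_n\leq2t_n.
\]
Therefore, for every $\psi\in C^1(\bT)$,
\[
\Big|\int_E\psi'\,dm_{\bT}\Big|=\lim_n\frac1{t_n}\Big|\int_{\bT}(\chi_{E+t_n}-\chi_E)\,\psi\,dm_{\bT}\Big|\leq2\|\psi\|_\infty.
\]
So the distributional derivative of $\chi_E$ is a measure of total variation at most $2$, and $\chi_E$ agrees almost everywhere with a $\{0,1\}$-valued step function with at most two jumps. Modulo null sets, $E$ is thus an arc of length $m(I)$. If $q$ is its midpoint, then $I=\Omega(0,q,m(I))$ modulo null sets. \qed

\section{Proofs of the main theorems}

\synopsis{We apply Theorems \ref{ineq} and \ref{equality} to the pair of functions constructed in Proposition \ref{corr}.}

We return to the setting of Subsection \ref{subsec:main}. In both theorems below $\nu(AB)<1$, and we use the objects $K,\tau,L,\pi,f,h,\Lambda$ and $I$ from Proposition \ref{corr}.

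\subsection{The lower bound}

\begin{theorem}\label{main1}
If $\nu(AB)<\min\big(1,d^*(A)+\nu(B)\big)$, then there is a finite-index subgroup $G_o<G$ such that one of the sets $P=AG_o$ and $P=G_oA$ satisfies
\[
P\neq G\qand d^*(P)-\frac1{[G:G_o]}\leq\nu(AB)-\nu(B)<d^*(A).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{corr}, the pair $(f,h)$ has weight
\[
w_o=1+\nu(B)-\nu(AB)>1-d^*(A)\geq1-m(I).
\]
Take $H$ and $Q$ from Theorem \ref{ineq}, and put $G_o=\tau^{-1}(H)$ and $P=\tau^{-1}(Q)$. Then $P$ is $AG_o$ or $G_oA$. The set $Q\neq K$ is clopen and $\tau(G)$ is dense. Hence $P\neq G$, $d^*(P)=m(Q)$ and $[G:G_o]=1/m(H)$, and the bound is the one in Theorem \ref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg1}]
Suppose that the inequality fails, and take $G_o$ and $P$ from Theorem \ref{main1}. Let $N<G_o$ be a finite-index normal subgroup of $G$. Then $NA=AN\subset P\neq G$. So $A$ is not aperiodic, which excludes case (i). If all finite quotients of $G$ are abelian, then $G_o$ is normal and $P=G_oA$, which excludes case (ii).
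\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{main2}
Assume that $\nu(AB)=d^*(A)+\nu(B)<1$, that $A$ is aperiodic, and that condition \textup{(ii)} of Theorem \ref{erg2} holds. Then there are
\begin{enumerate}
\item a homomorphism $\rho$ with dense image from $G$ to $\bT$ or $\bT\rtimes\{-1,1\}$,
\item points $p,q\in\bT$, and a $G$-factor map $\sigma:(Y,\nu)\to(\bT,m_{\bT})$ for the action given by $\rho$,
\end{enumerate}
such that $S=\{g:|\rho(g)\cdot p-q|\leq d^*(A)/2\}$ is a Sturmian set with $A\subset S$ and $d^*(S)=d^*(A)$, and
\[
B=\big\{y\,:\,|\sigma(y)-p|\leq\nu(B)/2\big\}\quad\textrm{modulo null sets}.
\]
\end{theorem}

\begin{proof}
Let $U<K$ be an open normal subgroup. Then $G_o=\tau^{-1}(U)$ has finite index in $G$, so $G_oA=G$, and thus $U\Lambda=K$. Suppose that $h$ vanished on a coset $Uz$. By right $L$-invariance it would vanish on $UzL$. The set $\pi^{-1}(UzL/L)$, which is $G_o$-invariant and has positive measure, would then lie in $AB$ modulo null sets, contrary to (ii). We conclude that $\Lambda$ and $h$ are aperiodic.

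The pair $(f,h)$ has weight $1-d^*(A)\geq1-m(I)$, so Corollary \ref{bound} forces $m(I)=d^*(A)$. Theorem \ref{equality} now applies with $\alpha=d^*(A)$ and $\beta=\nu(B)$, and it gives a circle action of $K$ and points $b,p,q$. Let $\rho$ be the composition of $\tau$ with this action. Then $S=\tau^{-1}(\Omega(p,q,\alpha))$ contains $A$, and it is a Sturmian set of density $\alpha$ by Subsection \ref{subsec:circle}.

Let $l\in L$. Since $R_lf=f$, the sets $\Omega(l\cdot b,p,\beta)$ and $\Omega(b,p,\beta)$ agree modulo null sets. So do the arcs of length $\beta$ centred at $l\cdot b$ and at $b$, and thus $l\cdot b=b$. We may therefore define a $G$-factor map by
\[
\sigma(y)=x\cdot b,\quad\textrm{where $\pi(y)=xL$}.
\]
The conditional expectation $f\circ\pi$ of $\chi_B$ is the indicator function of $B'=\{y:|\sigma(y)-p|\leq\beta/2\}$. Hence $\nu(B\cap B')=\nu(B')=\nu(B)$, and $B=B'$ modulo null sets.
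\end{proof}

\begin{proof}[Proof of Theorem \ref{erg2}]
A spread-out set is aperiodic, so the first assertion is contained in Theorem \ref{main2}. For a totally ergodic action, a set of positive measure which is invariant under a finite-index subgroup is conull, so (ii) follows from $\nu(AB)<1$. If $G$ is abelian, then $\rho$ cannot have dense image in the non-abelian group $\bT\rtimes\{-1,1\}$, so its target is $\bT$. The remaining assertions then hold for the homomorphism $\rho$, with $I_o$ the closed arc of length $d^*(A)$ centred at $q-p$ and $J_o$ the closed arc of length $\nu(B)$ centred at $p$.
\end{proof}

\end{document}
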